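\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bB}{\mathbb B}
\newcommand{\kL}{\mathcal L}
\newcommand{\kH}{\mathcal H}
\newcommand{\kK}{\mathcal K}
\newcommand{\kN}{\mathcal N}
\newcommand{\kB}{\mathcal B}
\newcommand{\kD}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Uniqueness and linearized stability for fully nonlinear equations]{The sharp class of uniqueness and linearized stability for fully nonlinear parabolic evolution equations}
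\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that classical solutions to fully nonlinear parabolic equations in Banach spaces are unique, and obey the principle of linearized stability, if their modulus of continuity in time is $o(|\log h|^{-1/2})$. Both assertions fail for the modulus $O(|\log h|^{-1/2})$, even for a quadratic equation. We also characterize maximal regularity by the absence of such counterexamples.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:1}

According to the principle of linearized stability, an equilibrium attracts the solutions starting close to it if the linearization has a negative spectral bound. For parabolic problems it is often derived from some form of maximal regularity, see e.g. \cite{L95,PSZ09}. Matioc and Walker \cite{MW20} showed that no such hypothesis is needed for quasilinear problems
\begin{equation}\label{QL}
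\dot v+A(v)v=f(v)
\end{equation}
in the framework of Amann \cite{Am93}; see \cite{MW26} for non-isolated equilibria. There, the operators $A(v)$ act in a Banach space $E_0$ with domain $E_1$, while $A$ and $f$ are defined on an interpolation space $E_\beta$ with $\beta<1$. A function in $C([0,T],E_1)\cap C^1([0,T],E_0)$ is automatically H\"older continuous in $E_\beta$. For this reason the uniqueness and stability results of \cite{MW20} cover \emph{every} solution in this natural class.

This paper is about the endpoint $\beta=1$, that is, about the fully nonlinear problem
\begin{equation}\label{EE}
\dot v=F(v)\,,\quad t\ge 0\,,\qquad v(0)=v^0\,.
\end{equation}
It was solved under a maximal regularity hypothesis by Da Prato and Grisvard \cite{DPG79} and by Angenent \cite{An90}. Lunardi \cite[Chapters 8 and 9]{L95} removed this hypothesis. Her theory, however, applies only to solutions that are H\"older continuous in $E_1$ for $t>0$, and this property is no longer a consequence of interpolation. To our knowledge, it has not been decided whether \eqref{EE} can have further solutions. We show that it can, that these solutions violate the principle of linearized stability, and we determine exactly how rough they are.

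In what follows, $E_1\hookrightarrow E_0$ are densely embedded real Banach spaces with norms $\|\cdot\|_1$ and $\|\cdot\|_0$. Complex spaces are regarded as real ones, and spectra refer to complexifications. As in \cite{Am95}, we write $A\in\kH(E_1,E_0)$ if $A\in\kL(E_1,E_0)$ and $-A$ generates a strongly continuous analytic semigroup on $E_0$. Our assumptions on \eqref{EE} are
\begin{equation}\label{a1}
O\subset E_1\ \text{is open}\,,\qquad F\in C^{2-}(O,E_0)\,,\qquad -\p F(w)\in\kH(E_1,E_0)\quad\text{for } w\in O\,,
\end{equation}
where $C^{2-}$ means that the Fr\'echet derivative $\p F$ is locally Lipschitz continuous. A \emph{classical solution} on an interval $I$ is a function $v\in C(I,O)\cap C^1(I,E_0)$ with $\dot v=F(v)$ on $I$.

We recall what is known under \eqref{a1}. By \cite[Theorem 8.1.1, Section 8.2]{L95}, for each $v^0\in O$ there is exactly one maximal classical solution $v=v(\cdot;v^0)$ on $[0,t^+(v^0))$ with the additional property that
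\begin{equation}\label{reg}
\sup_{0<s<t\le T}\ s^{1/2}\,\frac{\|v(t)-v(s)\|_1}{(t-s)^{1/2}}<\infty\,,\qquad T<t^+(v^0)\,.
\end{equation}
We call it the \emph{regular solution}. Suppose that $F(v_*)=0$, that $\p F(v_*)$ has the spectral bound $-\omega_0<0$, and that $\omega\in(0,\omega_0)$. Then, by \cite[Theorem 9.1.2]{L95}, there are $\ve_0>0$ and $M\ge1$ such that regular solutions with $\|v(0)-v_*\|_1\le\ve_0$ are global and satisfy
\begin{equation}\label{stable}
\|v(t)-v_*\|_1\le Me^{-\omega t}\|v(0)-v_*\|_1\,.
\end{equation}

To state the first result we denote the modulus of continuity of $v$ on an interval $I$ by
\[
\osc(v,I,h):=\sup\big\{\|v(t)-v(s)\|_1\,:\,s,t\in I\,,\ |t-s|\le h\big\}\,.
\]

\begin{thm}[Uniqueness and stability]\label{T1}
Suppose \eqref{a1}. For each compact set $\kK\subset O$ there is $\kappa>0$ with the following property. If $v:[0,T]\to\kK$ is a classical solution and
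\begin{equation}\label{crit}
\liminf_{h\to0}\ |\log h|^{1/2}\osc(v,[\delta,T],h)<\kappa\qquad\text{for all }\delta\in(0,T)\,,
\end{equation}
then $v$ is the regular solution with initial value $v(0)$. In particular, uniqueness and the stability estimate \eqref{stable} hold in the class of classical solutions for which the lower limits in \eqref{crit} vanish.
\end{thm}

Thus a classical solution is either regular, or its modulus of continuity is at least $c|\log h|^{-1/2}$ for \emph{all} small $h$. The next theorem shows that the second alternative occurs, with exactly this modulus.

\begin{thm}[Non-uniqueness and instability]\label{T2}
There are separable reflexive spaces $E_1\hookrightarrow E_0$, an operator $A\in\kH(E_1,E_0)$ such that $-A$ has a negative spectral bound, and a bounded symmetric bilinear map $\kB:E_1\times E_1\to E_0$ such that
\[
F(v):=-Av+\kB(v,v)
\]
satisfies \eqref{a1} with $O=E_1$ and has the following properties.
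\begin{itemize}
\item[(i)] {\em (Approximation)} Let $I=[0,T]$, let $\ov v\in C(I,E_1)\cap C^1(I,E_0)$ be arbitrary, and let $R:=\dot{\ov v}-F(\ov v)$. For each $\ve>0$ there is a classical solution $v$ on $I$ with
\[
\|v-\ov v\|_{C(I,E_0)}\le\ve\,,\qquad \|v-\ov v\|_{C(I,E_1)}\le 4\,\|R\|_{C(I,E_0)}^{1/2}\,,
\]
and $v(t)=\ov v(t)$ whenever $R(t)=0$. If $\ov v\in C^2(I,E_1)$, then $v$ can be chosen such that
\begin{equation}\label{mod}
\osc(v,I,h)=O\big(|\log h|^{-1/2}\big)\quad\text{as }h\to0\,.
\end{equation}
\item[(ii)] {\em (Non-uniqueness)} For all $v^0,v^1\in E_1$ and $T>0$ there is a classical solution with $v(0)=v^0$ and $v(T)=v^1$.
\item[(iii)] {\em (Failure of linearized stability)} Every neighborhood of the equilibrium $0$ in $E_1$ contains a nonzero periodic classical solution that satisfies $v(0)=0$ and \eqref{mod} with $I=\R$.
\end{itemize}
\end{thm}

This equation is of the form \eqref{QL} with $f=0$ and the affine map $A(v)=A-\kB(v,\cdot)$, which takes values in $\kH(E_1,E_0)$. Hence the results of \cite{MW20}, as statements about all classical solutions, do not extend to $\beta=1$.

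We finally ask which linear parts allow such behavior. Let
\begin{equation}\label{a2}
A\in\kH(E_1,E_0)\,,\qquad -\omega_0:=\sup\{\mathrm{Re}\,\lambda\,:\,\lambda\in\sigma(-A)\}<0\,.
\end{equation}
Let $\kN(E_1,E_0)$ be the set of all $N\in C^1(E_1,E_0)$ with $N(0)=0$ and $\p N(0)=0$, and consider
\begin{equation}\label{NE}
\dot v+Av=N(v)\,.
\end{equation}
We call $0$ \emph{unconditionally stable} if there are $\ve_0,\omega,M>0$ such that every classical solution on an interval $[0,T]$ with $\|v(0)\|_1\le\ve_0$ satisfies \eqref{stable} with $v_*=0$. Recall that $A$ has \emph{maximal regularity} if
\begin{equation}\label{MR}
\|u\|_{L_p(\R,E_1)}\le C\|\dot u+Au\|_{L_p(\R,E_0)}\,,\qquad u\in C_c^\infty(\R,E_1)\,,
\end{equation}
for one, and then for every, $p\in(1,\infty)$, see \cite[Chapter 17]{HNVW}.

\begin{thm}[The role of maximal regularity]\label{T3}
Suppose \eqref{a2}. The following are equivalent.
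\begin{itemize}
\item[(a)] $A$ has maximal regularity.
\item[(b)] There is $\ve>0$ such that, for each $N\in\kN(E_1,E_0)$ with $\sup\|\p N\|_{\kL(E_1,E_0)}\le\ve$, the only solution $v\in L_2((0,1),E_1)\cap W_2^1((0,1),E_0)$ to \eqref{NE} with $v(0)=0$ is $v=0$.
\item[(c)] For each $N\in\kN(\ell_2(E_1),\ell_2(E_0))$, zero is unconditionally stable for the system \eqref{NE} in $\ell_2(E_0)$, where $A$ acts componentwise.
\end{itemize}
In this case zero is also unconditionally stable for \eqref{NE} in $E_0$, for each $N\in\kN(E_1,E_0)$ and with any rate $\omega\in(0,\omega_0)$.
\end{thm}

\begin{rem}
(i) Condition \eqref{crit} is much weaker than the Dini condition familiar from linear theory. It holds as soon as $\int_0^1\osc(v,[0,T],h)^2\,\rd h/h<\infty$.

(ii) The nonlinearities in our counterexamples are nonlocal and are designed for the purpose. We make no claim of non-uniqueness for differential equations with pointwise nonlinearities. The linear part, on the other hand, may be the Laplacian, see Example~\ref{E1}. We do not know whether (c) still implies (a) if $\ell_2(E_j)$ is replaced by $E_j$.

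(iii) That maximal regularity yields uniqueness by absorption is well known, see e.g. \cite{ACFP,Mo99}. The new part of Theorem~\ref{T3} is the converse. The proof of Theorem~\ref{T1} refines the quadratic commutator estimate of Constantin, E, and Titi \cite{CET} by means of the dyadic martingale of a Zygmund function, a device known from \cite{Ma90}. The iteration for Theorem~\ref{T2} follows the convex integration method of Nash \cite{Na54} and De Lellis and Sz\'ekelyhidi \cite{DLS}. The operator used there is a variant of the examples without maximal regularity due to Kalton and Lancien \cite{KL00} and Fackler \cite{Fa14}. The nonlinearities for Theorem~\ref{T3} are built along a rough curve, in the spirit of Whitney's example \cite{Wh35}. A transfer from high to low frequencies also underlies the non-uniqueness results \cite{CP25,Fu26} for the Navier--Stokes equations in critical spaces, which lie outside the setting \eqref{a1}.
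\end{rem}

Sections~\ref{Sec:2}, \ref{Sec:3}, and \ref{Sec:4} are devoted to the proofs of the three theorems. In Section~\ref{Sec:5} we apply the results to the heat equation and to the choice of the phase space.

\section{Proof of Theorem \ref{T1}}\label{Sec:2}

Let $Q$ be a compact interval with left half $Q^-$ and right half $Q^+$, and let $\kD_j(Q)$ be its partition into $2^j$ intervals of equal length. For a continuous function $g$ with values in a Banach space we set
\[
g_Q:=\frac1{|Q|}\int_Q g\,\rd t\,,\qquad [g]_Q:=g_{Q^+}-g_{Q^-}\,.
\]
Let $g_j$ be the step function that equals $g_P$ on each $P\in\kD_j(Q)$. Then $g_j\to g$ uniformly, and $g_{j+1}-g_j=\pm[g]_P/2$ on $P^\pm$. Therefore
\begin{equation}\label{H1}
\|g(t)-g_Q\|\le\sum_{j\ge0}\max_{P\in\kD_j(Q)}\|[g]_P\|\,,\qquad t\in Q\,.
\end{equation}
The integral of $g_{j+1}-g_j$ over an interval $Q'\subset Q$ is bounded by $\sup_P\|[g]_P\|$ times
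\[
\min\{|Q'|,2^{-j}|Q|\}\le|Q'|^{3/4}(2^{-j}|Q|)^{1/4}\,.
\]
Summation over $j$ gives
\begin{equation}\label{H2}
\|g_{Q'}-g_Q\|\le 7\Big(\frac{|Q|}{|Q'|}\Big)^{1/4}\sup_{P\subset Q}\|[g]_P\|\,,\qquad Q'\subset Q\,.
\end{equation}

The first lemma says that every analytic semigroup has maximal regularity with respect to the quantities $[\,\cdot\,]_Q$.

\begin{lem}\label{L1}
For each $A\in\kH(E_1,E_0)$ there is $C_0\ge2$ with the following property. Let $I$ be a compact interval of length $\ell\le1$, let $u\in C(I,E_1)\cap C^1(I,E_0)$, and set $f:=\dot u+Au$. Assume that, for some $a,b,B\ge0$,
\[
\|u\|_1+\|f\|_0\le B\ \text{ on } I\,,\qquad \|[f]_P\|_0\le a+b\,(|P|/\ell)^{1/2}\ \text{ for all } P\subset I\,.
\]
Then
\[
\|[u]_Q\|_1\le C_0\big(a+(b+B)(|Q|/\ell)^{1/2}\big)\qquad\text{for all } Q\subset I^+\,.
\]
\end{lem}

\begin{proof}
Let $I=[0,\ell]$, $Q=[q,q+h]$, and $p:=q-h\ge0$. Put $m(r):=a+b(r/\ell)^{1/2}$ and $g:=f-f_Q$. Note that $m(r)\le m(h)(r/h)^{1/2}$ for $r\ge h$. We use \eqref{H2} to compare $f_{[s,t]}$ and $f_Q$ with $f_{[p,q+h]}$, and to compare $f_{[s,p]}$ and $f_Q$ with $f_{[s,q+h]}$. This yields
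\begin{align}
\Big\|\int_s^tg\Big\|_0&\le C\,m(h)\,h^{1/4}(t-s)^{3/4}\,, && p\le s\le t\le q+h\,,\label{g1}\\
\Big\|\int_s^pg\Big\|_0&\le C\,m(h)\,h^{-3/4}(q-s)^{7/4}\,, && 0\le s\le p\,.\label{g2}
\end{align}
The semigroup $S(t):=e^{-tA}$ satisfies $\|S^{(k)}(t)\|_{\kL(E_0)}\le Ct^{-k}$ for $0<t\le1$ and $k\le3$. On $Q$ we have $u=u_0+u_1+u_2$, where
\begin{gather*}
u_0(t):=S(t)u(0)+\int_0^tS(s)f_Q\,\rd s\,,\\
u_1(t):=\int_0^pS(t-s)g(s)\,\rd s\,,\qquad u_2(t):=\int_p^tS(t-s)g(s)\,\rd s\,.
\end{gather*}
Since $\ddot u_0(t)=S'(t)(f_Q-Au(0))$ and $t\ge\ell/2$, we have $\|\ddot u_0\|_0\le CB/\ell$ on $Q$. Integration by parts gives
\begin{align*}
\ddot u_1(t)&=S''(t)\int_0^pg-\int_0^pS'''(t-s)\Big(\int_s^pg\Big)\rd s\,,\\
u_2(t)&=S(t-p)\int_p^tg-\int_p^tS'(t-s)\Big(\int_s^tg\Big)\rd s\,.
\end{align*}
In the first line $t-s\ge q-s\ge h$, so that $\|\ddot u_1\|_0\le Cm(h)/h$ on $Q$ by \eqref{g2}. By \eqref{g1}, $\|u_2\|_0\le Cm(h)h$ on $Q$. Consequently,
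\[
\|[\dot u]_Q\|_0=\frac2h\,\big\|u(q+h)-2u(q+h/2)+u(q)\big\|_0\le C\big(m(h)+Bh/\ell\big)\,.
\]
Now $A[u]_Q=[f]_Q-[\dot u]_Q$ and $\|[u]_Q\|_0\le CBh$. The claim follows because the graph norm of $A$ is equivalent to $\|\cdot\|_1$.
\end{proof}

The second lemma is a discrete It\^o formula. It matters that the squares are inside the sum.

\begin{lem}\label{L2}
Let $N$ be an $E_0$-valued map whose derivative has the Lipschitz constant $L$ on a ball in $E_1$, and let $v$ be a continuous function on $Q$ with values in this ball. Then, for all $n\ge0$,
\[
\|N(v)_Q-N(v_Q)\|_0\le L\sum_{0\le j<n}\ \max_{P\in\kD_j(Q)}\|[v]_P\|_1^2+L\osc(v,Q,2^{-n}|Q|)^2\,.
\]
\end{lem}

\begin{proof}
We expand $N$ around $v_P$. In both of the following expressions the linear term has mean zero, whence
\begin{gather*}
\big\|\tfrac12N(v_{P^+})+\tfrac12N(v_{P^-})-N(v_P)\big\|_0\le L\|[v]_P\|_1^2\,,\\
\|N(v)_P-N(v_P)\|_0\le L\osc(v,Q,|P|)^2\,.
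\end{gather*}
Averaging the first bound over $P\in\kD_j(Q)$ controls $N(v_{j+1})_Q-N(v_j)_Q$. Averaging the second over $P\in\kD_n(Q)$ controls $N(v)_Q-N(v_n)_Q$. It remains to add these differences.
\end{proof}

Theorem~\ref{T1} rests on the following local statement.

\begin{prop}\label{P1}
Suppose \eqref{a1} and let $w\in O$. There are $\rho,\kappa,\sigma>0$ with the following property. Let $v$ be a classical solution on a compact interval $I$ with $|I|\le1$ that takes values in $\ov\bB_{E_1}(w,\rho)$ and satisfies
\[
\liminf_{h\to0}\ |\log h|^{1/2}\osc(v,I,h)<\kappa\,.
\]
Then $\|v(t)-v(s)\|_1\le10\,\sigma\,(|t-s|/|I|)^{1/2}$ for $s,t\in I^+$.
\end{prop}

\begin{proof}
Set $A:=-\p F(w)$ and $N:=F+A$, so that $\p N(w)=0$. Choose a closed ball in $O$ with center $w$ and radius $\rho_0$ on which $\p N$ has a Lipschitz constant $L>0$. Let $B$ be the supremum of $\|x\|_1+\|N(x)\|_0$ over this ball. With $C_0$ from Lemma~\ref{L1} we define
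\[
\rho:=\min\Big\{\rho_0,\frac1{200\,C_0L}\Big\}\,,\qquad\kappa:=\frac1{16\,C_0L}\,,\qquad\sigma:=4C_0B\,.
\]

We may assume that $I=[0,T]$ and that $v$ is not constant. Fix $H\in(0,1/8)$ such that $\vartheta:=\osc(v,I,H)>0$ satisfies $|\log H|\,\vartheta^2\le\kappa^2$. Put
\[
K:=\lceil\log_2(1/H)\rceil\le2|\log H|\,,\qquad\mu:=4C_0L\vartheta^2\,,
\]
and observe that $8C_0LK\mu\le1/4$. For $0<\ell\le T/2$ let $X(\ell)$ be the least number such that
\[
\|[v]_P\|_1\le X(\ell)\big(\mu+\sigma(|P|/\ell)^{1/2}\big)\qquad\text{for all } P\subset[\ell,T]\,.
\]
Then $X(\ell)\le2B/\mu$ for all $\ell$. We claim that
\begin{equation}\label{rec}
X(2\ell)\le\tfrac12+\tfrac14X(\ell)+\tfrac14X(\ell)^2\,\mathbf 1_{\{\ell>H\}}\,,\qquad0<\ell\le T/4\,.
\end{equation}

Write $X=X(\ell)$ and $f:=N(v)=\dot v+Av$, and let $P\subset[\ell,T]$. Distinguishing which of $\mu$ and $\sigma(|P|/\ell)^{1/2}$ is larger, and using $\|[v]_P\|_1\le2\rho$, we find
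\begin{equation}\label{sq}
\|[v]_P\|_1^2\le4X^2\mu^2+4\rho X\sigma(|P|/\ell)^{1/2}\,.
\end{equation}
Since $\|\p N\|\le L\rho$ on $\ov\bB_{E_1}(w,\rho)$, we also have
\[
\|[f]_P\|_0\le L\rho\,\|[v]_P\|_1+\sum_\pm\|N(v)_{P^\pm}-N(v_{P^\pm})\|_0\,.
\]
We apply Lemma~\ref{L2} on $P^\pm$, with $n=K$ if $\ell>H$ and with $n=0$ otherwise, and we use \eqref{sq} on each dyadic subinterval. The result is $\|[f]_P\|_0\le a+b(|P|/\ell)^{1/2}$ with
\[
a:=2L\vartheta^2+L\rho X\mu+8LKX^2\mu^2\,\mathbf 1_{\{\ell>H\}}\,,\qquad b:=30L\rho X\sigma\,.
\]
Now let $Q\subset[2\ell,T]$. If $|Q|\le\ell/2$, then $Q$ lies in the right half of a subinterval of $[\ell,T]$ of length $\ell$, and Lemma~\ref{L1} gives
\[
\|[v]_Q\|_1\le\frac{C_0a}{\mu}\,\mu+\frac{\sqrt2\,C_0(b+B)}{\sigma}\,\sigma\Big(\frac{|Q|}{2\ell}\Big)^{1/2}.
\]
By the choice of the constants, both quotients are bounded by the right-hand side of \eqref{rec}. If $|Q|>\ell/2$, then $\|[v]_Q\|_1\le2B\le\frac12\sigma(|Q|/2\ell)^{1/2}$. This proves \eqref{rec}.

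For $\ell\le H$ the recursion \eqref{rec} is linear. As $X$ is bounded, iterating it from arbitrarily small scales gives $X(\ell)\le2/3$ for $\ell\le\min\{2H,T/2\}$. From there on, \eqref{rec} propagates the bound $X\le1$. Hence
\[
\|[v]_Q\|_1\le\mu+\sigma(2|Q|/T)^{1/2}\,,\qquad Q\subset I^+\,.
\]
By assumption, $H$ can be taken arbitrarily small, and then $\mu\to0$. The claim now follows from \eqref{H1} on the interval with endpoints $s$ and $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Cover $\kK$ by finitely many balls $\bB_{E_1}(w_i,\rho_i/2)$, where $\rho_i$ and $\kappa_i$ are given by Proposition~\ref{P1}, and let $\kappa:=\min_i\kappa_i$. Since $v$ is uniformly continuous, there is $\ell\in(0,1]$ such that $v$ maps each interval of length at most $\ell$ into one of the balls $\ov\bB_{E_1}(w_i,\rho_i)$. For $t\in(0,T]$ we apply Proposition~\ref{P1} on $[t-\min\{t/2,\ell\},t]$. We obtain
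\[
\|v(t)-v(s)\|_1\le C\Big(\frac{t-s}{t}\Big)^{1/2}
\]
for $0\le t-s\le\min\{t/4,\ell/2\}$. As $v$ is bounded, this extends to all $0\le s\le t$. Hence $v$ satisfies the bound in \eqref{reg} and is the regular solution.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{Sec:3}

We first define the equation. For $J\in\N=\{1,2,\dots\}$ let $Y_J$ be the space of all $(x,y)=(x_j,y_j)_{J<j\le2J}\in\C^J\times\C^J$ with the norm
\[
\|(x,y)\|^2:=\max_j|x_j|^2+\sum_j|y_j|^2\,,
\]
and let
\[
\big(A_J(x,y)\big)_j:=2^j\,(x_j,\ x_j+y_j)\,.
\]
Then
\[
\big(e^{-\zeta A_J}(x,y)\big)_j=e^{-2^j\zeta}\,(x_j,\ y_j-2^j\zeta x_j)\,.
\]
The sum $\sum_{j\ge1}|2^j\zeta|^2e^{-2^j\mathrm{Re}\,\zeta}$ is bounded on the sector $|\arg\zeta|\le\pi/4$. Hence $\|e^{-\zeta A_J}\|\le Ce^{-\mathrm{Re}\,\zeta}$ on this sector, uniformly in $J$. We set
\[
E_0:=\Big(\bigoplus_{(J,n)\in\N^2}Y_J\Big)_{\ell_2}\,,\qquad(Av)_{J,n}:=A_Jv_{J,n}\,,
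\]
and we let $E_1$ be the maximal domain of $A$ with the norm $\|v\|_1:=\|Av\|_0$. These spaces are separable and reflexive, and the vectors with finitely many nonzero blocks are dense in both. Thus $A\in\kH(E_1,E_0)$, and the spectral bound of $-A$ is at most $-1$.

Fix a sequence $(\xi_n)$ that is dense in the unit sphere of $E_0$. Each of its tails is dense as well. Define
\begin{gather*}
q_J\big((x,y),(x',y')\big):=\mathrm{Re}\sum_j4^j(x_j+y_j)\ov{(x_j'+y_j')}\,,\\
\kB(v,v'):=\sum_{J,n}q_J(v_{J,n},v'_{J,n})\,\xi_n\,.
\end{gather*}
The Cauchy--Schwarz inequality gives $\|\kB(v,v')\|_0\le\|v\|_1\|v'\|_1$. If $v$ has finitely many nonzero blocks, then $\kB(v,\cdot)$ is bounded on $E_0$. By density, $\kB(v,\cdot)$ has $A$-bound zero for every $v\in E_1$. The perturbation theorem \cite[I.Theorem 1.3.1]{Am95} shows that $A-\kB(v,\cdot)$ and $-\p F(v)=A-2\kB(v,\cdot)$ belong to $\kH(E_1,E_0)$. So \eqref{a1} holds with $O=E_1$.

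The building blocks of our solutions are the waves $W_J:\R\to Y_J$ given by
\[
\big(W_J(t)\big)_j:=J^{-1/2}\,2^{-j}e^{i2^jt}\,(1-i,\ i)\,.
\]
A direct computation shows that
\[
(A_JW_J)_j=J^{-1/2}e^{i2^jt}(1-i,\ 1)\,,\qquad(\dot W_J+A_JW_J)_j=J^{-1/2}e^{i2^jt}(2,\ 0)\,.
\]
Therefore, at every time,
\begin{equation}\label{W}
\begin{gathered}
q_J(W_J,W_J)=1\,,\qquad\|\dot W_J+A_JW_J\|=2J^{-1/2}\,,\qquad\|W_J\|\le2^{-J}\,,\\
\|A_JW_J\|\,,\ \|\dot W_J\|\le2\,,\qquad\|A_J\dot W_J\|\,,\ \|\ddot W_J\|\le2\cdot4^J\,.
\end{gathered}
\end{equation}
We write $W_{J,n}$ for the $E_1$-valued function that equals $W_J$ in the block $(J,n)$ and vanishes in all other blocks. It almost solves the linear equation, while $\kB(W_{J,n},W_{J,n})=\xi_n$ is constant in time. This lets us cancel any error.

\begin{lem}\label{L3}
There are absolute constants $c_0,C_1>0$ with the following property. Let $v\in C(I,E_1)\cap C^1(I,E_0)$ and $R:=\dot v-F(v)$, and let $r>0$ satisfy $\|R\|_0\le r$ on $I=[0,T]$. Let $\tau\in(0,1]$ and $J\in\N$ be such that
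\begin{equation}\label{par}
\sup_{|t-s|\le2\tau}\|R(t)-R(s)\|_0\le\frac r{16}\,,\qquad J^{-1/2}+\tau^{-1}2^{-J}\le c_0\sqrt r\,.
\end{equation}
Then there is $z\in C^\infty(I,E_1)$ that vanishes near each zero of $R$ and satisfies, on $I$,
\begin{gather*}
\|\dot v+\dot z-F(v+z)\|_0\le r/4\,,\\
\|z\|_1\le2\sqrt r\,,\qquad\|z\|_0\le2^{-J}\sqrt r\,,\qquad\|\dot z\|_1+\|\ddot z\|_0\le C_1\sqrt r\,(4^J+\tau^{-2})\,.
\end{gather*}
\end{lem}

\begin{proof}
Fix $\chi\in C_c^\infty((-1,1))$ with $\sum_{m\in\mathbb Z}\chi(\cdot-m)^2=1$, and set $\chi_m(t):=\chi(t/\tau-m)$. For each of the finitely many $m$ with $I\cap\supp\chi_m\ne\emptyset$, let $t_m$ be a point of this set at which $\|R\|_0$ is minimal. Let $a_m:=\|R(t_m)\|_0^{1/2}\le\sqrt r$. Choose distinct indices $n_m\ge n_*$ with $\|a_m^2\xi_{n_m}-R(t_m)\|_0\le r/16$, where $n_*$ is fixed below, and define
\[
z:=\sum_ma_m\chi_mW_{J,n_m}\,.
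\]
If $R(t)=0$, then $a_m=0$ for all $m$ with $t\in\supp\chi_m$, so $z$ vanishes near $t$. The summands lie in different blocks, and at most two of them are nonzero at any time. Hence the bounds on $z$ follow from \eqref{W}. Next,
\[
\dot v+\dot z-F(v+z)=\big(R-\kB(z,z)\big)+(\dot z+Az)-2\kB(v,z)\,.
\]
Since $\kB(z,z)=\sum_m\chi_m^2a_m^2\xi_{n_m}$, the first term has norm at most $r/8$. The second is bounded by $C\sqrt r\,(J^{-1/2}+\tau^{-1}2^{-J})$, which is at most $r/16$ if $c_0$ is small. The third involves only the blocks of $v$ with $n\ge n_*$. As $v(I)$ is compact in $E_1$, it is bounded by $r/16$ if $n_*$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
{\em Approximation:} We may assume that $r:=\|R\|_{C(I,E_0)}>0$. Starting from $v_0:=\ov v$, we apply Lemma~\ref{L3} repeatedly with $r_k:=4^{-k}r$ and obtain $v_{k+1}=v_k+z_k$. At each step \eqref{par} is met by choosing first $\tau_k$ small and then $J_k$ large. We also require $2^{1-J_k}\sqrt r\le\ve$. The sequence $(v_k)$ converges in $C(I,E_1)$ to a function $v$ with $\|v-\ov v\|_1\le4\sqrt r$ and $\|v-\ov v\|_0\le\ve$. Since $\|\dot v_k-F(v_k)\|_0\le r_k$, the derivatives converge uniformly to $F(v)$, and $v$ is a classical solution. Each zero of $R$ is a zero of all subsequent errors, so $v=\ov v$ there.

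\smallskip
{\em Modulus of continuity:} Let $\ov v\in C^2(I,E_1)$. We now choose
\[
J_k:=4^kJ_0\,,\qquad\tau_k:=2^{-3J_k/4}\,,
\]
so that $r_k=J_0r/J_k$. We claim that, for large $J_0$, these parameters satisfy \eqref{par} at each step and that
\begin{equation}\label{Lam}
\Lambda_k:=\max_I\big(\|\dot v_k\|_1+\|\ddot v_k\|_0\big)\le2^{2J_k/3}\,.
\end{equation}
For $k=0$ the bound \eqref{Lam} holds if $J_0$ is large. Assume it for some $k$. Since $\|v_k-\ov v\|_1\le4\sqrt r$, the error $\dot v_k-F(v_k)$ has the Lipschitz constant $C\Lambda_k$, with $C$ depending only on $\ov v$. So \eqref{par} follows from
\[
32\,C\,J_k\,2^{-J_k/12}\le J_0r\,,\qquad1+J_k^{1/2}\,2^{-J_k/4}\le c_0\sqrt{J_0r}\,.
\]
The left-hand sides are bounded functions of $J_k$, so both inequalities hold for all $k$ if $J_0$ is large. For large $J_0$ we also have
\[
\Lambda_{k+1}\le2^{2J_k/3}+2C_1\sqrt r\,4^{J_k}\le2^{8J_k/3}=2^{2J_{k+1}/3}\,.
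\]
This proves the claim. If now $2^{-J_{k+1}}<h\le2^{-J_k}$, then
\[
\osc(v,I,h)\le\Lambda_kh+2\sum_{l\ge k}2\sqrt{r_l}\le2^{-J_k/3}+8\sqrt{J_0r}\,J_k^{-1/2}\,.
\]
Since $|\log h|\le4J_k$, this is \eqref{mod}.

\smallskip
{\em Non-uniqueness:} Let $\varphi$ be smooth with $\varphi=1$ near $0$ and $\varphi=0$ near $T$. Apply (i) to
\begin{align*}
\ov v(t):=\ &\varphi(t)\big(v^0+A^{-1}(1-e^{-tA})F(v^0)\big)\\
&+(1-\varphi(t))\big(v^1-A^{-1}(1-e^{-(T-t)A})F(v^1)\big)\,.
\end{align*}
This function joins $v^0$ to $v^1$, and its error vanishes at $t=0$ and at $t=T$.

\smallskip
{\em Failure of linearized stability:} Apply (i) on $[0,1]$ to a small nonzero function $\ov v\in C_c^\infty((0,1),E_1)$, with $\ve<\|\ov v\|_{C([0,1],E_0)}$. The resulting solution is small in $E_1$, is not zero, satisfies \eqref{mod}, and vanishes near $t=0$ and $t=1$. Its periodic extension has the properties stated in (iii).
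\end{proof}

\section{Proof of Theorem \ref{T3}}\label{Sec:4}

Throughout this section we assume \eqref{a2}, use the norm $\|v\|_1=\|Av\|_0$, and set $S(t):=e^{-tA}$ for $t\ge0$ and $S(t):=0$ for $t<0$. We begin with the sufficiency of maximal regularity.

\begin{prop}\label{P2}
Let $A$ have maximal regularity and let $N\in\kN(E_1,E_0)$. Then $0$ is unconditionally stable for \eqref{NE}, with any rate $\omega\in(0,\omega_0)$.
\end{prop}

\begin{proof}
Given a small $\eta>0$, choose $\rho>0$ such that $\|\p N\|\le\eta$ on $\ov\bB_{E_1}(0,\rho)$. Let $v$ be a classical solution on $[0,T]$ with values in this ball. Below, $C$ depends only on $A$ and $\omega$.

Fix $t\in(0,T]$ and set $\ell:=\min\{t,1\}$ and $\sigma:=\max_{[t-\ell,t]}\|v\|_1$. For $h<\ell/4$, the quotient $z:=(v-v(\cdot-h))/h$ satisfies
\[
\|\dot z+Az\|_0\le\eta\|z\|_1\,,\qquad\|z\|_0\le C\sigma\qquad\text{on } I:=[t-3\ell/4,t]\,.
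\]
Let $\chi$ be a cutoff function with $|\dot\chi|\le C/\ell$ that vanishes at the left endpoint of $I$ and equals $1$ on $[t-\ell/2,t]$. By density and causality, \eqref{MR} also holds on $I$ for functions vanishing at the left endpoint. Hence
\[
\|\chi z\|_{L_2(I,E_1)}\le C\eta\|\chi z\|_{L_2(I,E_1)}+C\sigma\ell^{-1/2}\,.
\]
We absorb the first term on the right, integrate $z$ over $[s,t]$, and let $h\to0$. This gives
\[
\|v(t)-v(s)\|_1\le C\sigma\big((t-s)/\ell\big)^{1/2}
\]
for $s\in[t-\ell/2,t]$, and therefore for all $s\in[t-\ell,t]$. We insert this bound into
\begin{align*}
Av(t)=\ &S(t)Av(0)+\int_0^{t-\ell}AS(t-s)N(v(s))\,\rd s+(1-S(\ell))N(v(t))\\
&+\int_{t-\ell}^tAS(t-s)\big(N(v(s))-N(v(t))\big)\,\rd s\,.
\end{align*}
The last two terms are bounded by $C\eta\sigma$. In the first integral $t-s\ge1$, so that $\|AS(t-s)\|_{\kL(E_0)}\le Ce^{-(\omega+\omega_0)(t-s)/2}$. Thus $m:=\max_{[0,T]}e^{\omega t}\|v(t)\|_1$ satisfies $m\le C\|v(0)\|_1+C\eta m$. For small $\eta$ we obtain \eqref{stable} with some $M\ge1$. By continuity, a classical solution with $\|v(0)\|_1\le\rho/(2M)$ cannot leave the ball, and the proof is complete.
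\end{proof}

For the converse we need a substitute for the waves $W_J$. Let $p\in\{2,\infty\}$. We say that $A$ \emph{has $p$-waves} if there is $C_*$ with the following property. For every bounded open interval $U$, every compact interval $I\subset U$, and every $\delta>0$, there is $y\in C_c^\infty(U,E_1)$ such that
\[
\|y\|_{L_p(U,E_1)}\le C_*|U|^{1/p}\,,\qquad\sup_U\big(\|y\|_0+\|\dot y+Ay\|_0\big)\le\delta\,,
\]
and the set $\{t\in I:\|y(t)\|_1<1\}$ is \emph{$\delta$-negligible}. Here a set is called $\delta$-negligible if it has measure at most $\delta$ in the case $p=2$, and if it is empty in the case $p=\infty$.

A sufficient condition for $\infty$-waves is that, for each $\delta>0$, there is a periodic function $y\in C^\infty(\R,E_1)$ with
\begin{equation}\label{per}
1\le\|y\|_1\le2\,,\qquad\|\dot y+Ay\|_0\le\delta\qquad\text{on }\R\,.
\end{equation}
Indeed, $y=S*(\dot y+Ay)$ then satisfies $\|y\|_0\le C\delta$, and it suffices to multiply $y$ by a cutoff function that depends only on $I$ and $U$.

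\begin{lem}\label{L4}
Assume that $A$ does not have maximal regularity. Then $A$ has $2$-waves, and its componentwise extension to $\ell_2(E_0)$ has $\infty$-waves.
\end{lem}

\begin{proof}
We prove the second assertion first. Choose $u\in C_c^\infty((0,T),E_1)$ that violates \eqref{MR} for $p=2$ with a large constant, extend it $T$-periodically, and set
\begin{equation}\label{shift}
y(t):=m^{-1/2}\big(u(t+T/m),\,u(t+2T/m),\,\dots,\,u(t+T),\,0,\,0,\dots\big)\,.
\end{equation}
The squared norms of $y(t)$ in $\ell_2(E_1)$ and of $\dot y(t)+Ay(t)$ in $\ell_2(E_0)$ are Riemann sums. As $m\to\infty$ they converge, uniformly in $t$, to the mean values of $\|u\|_1^2$ and $\|\dot u+Au\|_0^2$. So a multiple of $y$ satisfies \eqref{per}.

The first assertion is proved in three steps. The facts on BMO that we use can be found in \cite[Chapter IV]{St93} and hold for functions with values in any Banach space.

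\smallskip
{\em Step 1.} We claim that for each $\delta>0$ there is $f\in C_c^\infty(\R,E_1)$ such that $u:=S*f$ satisfies
\begin{equation}\label{bmo}
\sup_\R\|f\|_0\le\delta\,,\qquad\sup_Q\frac1{|Q|}\int_Q\|u-u_Q\|_1\,\rd t=1\,.
\end{equation}
This is a standard extrapolation argument. For $\eta>0$ let $K_\eta$ be the convolution with $k_\eta(t):=AS(t)S(\eta)$. This kernel is integrable, so the norm $b_\eta$ of $K_\eta$ on $L_2(\R,E_0)$ is finite. Since $\|k_\eta'(t)\|\le Ct^{-2}$ for $t\ne0$, uniformly in $\eta$, the theorem of Benedek, Calder\'on, and Panzone \cite{BCP} bounds the norm of $K_\eta$ on $L_{3/2}(\R,E_0)$ by $C(1+b_\eta)$. If the claim were false, then $K_\eta$ would map $L_\infty(\R,E_0)$ to BMO, uniformly in $\eta$. We could then apply the Marcinkiewicz theorem to the sharp maximal function of $K_\eta f$, followed by the Fefferman--Stein inequality, and obtain $b_\eta\le C(1+b_\eta)^{3/4}$. So $b_\eta$ would be bounded, and letting $\eta\to0$ would give \eqref{MR}. This proves the claim.

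\smallskip
{\em Step 2.} We localize the function $u$ from \eqref{bmo}, with $\delta$ small. We have $\dot u+Au=f$ and $\|u\|_0\le C\delta$. The bounds $\|S(t)\|\le C$ and $\|S''(t)\|\le Ct^{-2}$ for $t>0$ imply
\begin{equation}\label{zyg}
\|u(t+s)-2u(t)+u(t-s)\|_0\le C\delta s\,,\qquad t\in\R\,,\ s>0\,.
\end{equation}
Averaging $Au=f-\dot u$, we find for all intervals $P$ that
\begin{equation}\label{av}
\|[u]_P\|_1\le C\delta\,,\qquad\|u_P\|_1\le C\delta\,(1+|P|^{-1})\,.
\end{equation}
Choose an interval on which the mean oscillation in \eqref{bmo} is at least $1/2$. If it is longer than $\sqrt\delta$, divide it into equal parts of length between $\sqrt\delta/2$ and $\sqrt\delta$ and use the second bound in \eqref{av}. In either case we obtain an interval $Q$ of length $h\le\sqrt\delta$ with mean oscillation at least $1/4$. Let $3Q$ be its concentric triple. The John--Nirenberg inequality gives $\int_{3Q}\|u-u_Q\|_1^2\,\rd t\le Ch$. Consequently, $\|u-u_Q\|_1\ge1/8$ on a subset of $Q$ of measure at least $ch$.

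Put $u^\sharp(t):=u_{[t-h,t+h]}$. Then $\|\dot u^\sharp+Au^\sharp\|_0\le\delta$, and $\|u-u^\sharp\|_0\le C\delta h$ by \eqref{zyg}. By \eqref{H2} and \eqref{av}, $\|u^\sharp-u_Q\|_1\le C\delta$ on $3Q$. Let $\chi$ be a cutoff function supported in $3Q$ with $\chi=1$ on $Q$ and $|\dot\chi|\le C/h$. Then $y:=32\chi(u-u^\sharp)$ satisfies
\[
\int_\R\|y\|_1^2\,\rd t\le Ch\,,\qquad\big|\{\|y\|_1\ge2\}\big|\ge ch\,,\qquad\|y\|_0+\|\dot y+Ay\|_0\le C\delta\,.
\]
The constants $c,C>0$ do not depend on $\delta$.

\smallskip
{\em Step 3.} Let $V\subset\R$ be open and bounded. If $\delta$ is small, then half of the measure of $V$ can be covered by finitely many disjoint translates of $3Q$ contained in $V$. The sum $y_V\in C_c^\infty(V,E_1)$ of the corresponding translates of $y$ satisfies, with new constants,
\[
\|y_V\|_{L_2(V,E_1)}\le C|V|^{1/2}\,,\qquad\big|\{\|y_V\|_1\ge2\}\big|\ge c|V|\,,
\]
and $\sup(\|y_V\|_0+\|\dot y_V+Ay_V\|_0)$ is as small as we wish. Starting with $V_0:=U$, define
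\[
V_{k+1}:=\big\{t\in V_k\,:\,\|y_{V_0}(t)+\dots+y_{V_k}(t)\|_1<1\big\}\,.
\]
By the triangle inequality, $|V_{k+1}|\le(1-c)|V_k|$. Hence the sums $y_{V_0}+\dots+y_{V_k}$ are bounded in $L_2(U,E_1)$ by $C|U|^{1/2}$, and they have norm at least $1$ on $U\setminus V_{k+1}$. For large $k$ this is the required wave.
\end{proof}

In contrast to Section~\ref{Sec:3}, we now construct the nonlinearity along with the solution. Let $\kN_0$ be the vector space of all smooth, globally Lipschitz continuous maps $D:E_0\to E_0$ that vanish near $0$. Since waves are small in $E_0$, they hardly change the values of such a map.

\begin{lem}\label{L5}
Assume that $A$ has $p$-waves. Let $v\in C_c^\infty((0,1),E_1)$, let $V\subset(0,1)$ be open, and let $R\in C_c(V,E_0)$ satisfy $\|R\|_0\le r$. For all $a,\delta>0$ there are $z\in C_c^\infty(V,E_1)$ and $D\in\kN_0$ such that
\begin{gather*}
\|z\|_{L_p(V,E_1)}\le Ca|V|^{1/p}\,,\qquad\sup_V\big(\|z\|_0+\|\dot z+Az\|_0\big)\le\delta\,,\\
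\sup\|D\|_0\le r\,,\qquad\sup\|\p D\|_{\kL(E_1,E_0)}\le Cr/a\,,
\end{gather*}
and $\|D(v+z)-R\|_0\le\delta$ on $[0,1]$ outside a $\delta$-negligible set. The constant $C$ depends only on $A$.
\end{lem}

\begin{proof}
We use on $E_1$ the norm $|x|:=\sup_{\lambda>0}\|\lambda A(\lambda+A)^{-1}x\|_0$. It satisfies $\|x\|_1\le|x|\le C\|x\|_1$ and is a supremum of linear functionals that are bounded on $E_0$. Hence, for each compact set $\kK\subset E_1$, there is a linear map $\pi\in\kL(E_0,\ell_\infty^d)$, for some $d$, with
\begin{equation}\label{pi}
\|\pi x\|_\infty\le|x|\ \text{ for } x\in E_1\,,\qquad\|\pi x\|_\infty\ge|x|-a/12\ \text{ for } x\in\kK\,.
\end{equation}
In particular, there is $\gamma(\kK)>0$ such that
\begin{equation}\label{lsc}
|x|\le|x+x'|+a/6\qquad\text{for } x\in\kK\text{ and } x'\in E_1\text{ with }\|x'\|_0\le\gamma(\kK)\,.
\end{equation}

{\em The perturbation.} Let $I_1,\dots,I_m$ be the intervals of the form $[k\tau,(k+1)\tau]$ that meet $\supp R$. Let $t_i$ be the midpoint of $I_i$ and let $U_i$ be the open concentric interval of length $3\tau$. We choose $\tau$ so small that $U_i\subset V$ and $\|R-R(t_i)\|_0\le\delta/2$ on $U_i$. We now pick waves $y_i$ for the pairs $I_i\subset U_i$, one after the other, and set
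\[
\kK_0:=v([0,1])-v([0,1])\,,\qquad\kK_i:=\kK_{i-1}+a\big(y_i([0,1])-y_i([0,1])\big)\,.
\]
We require that $2am\sup\|y_i\|_0\le\gamma(\kK_l)$ for all $l<i$. Put
\[
z:=a\sum_iy_i\,,\qquad u:=v+z\,,\qquad G_i:=\{t\in I_i\,:\,\|y_i(t)\|_1\ge1\}\,.
\]
No point lies in more than three of the $U_i$. So we can also arrange that $z$ satisfies the stated bounds and that $Z:=\bigcup_i(I_i\setminus G_i)$ is $\delta$-negligible.

Let $t\in G_i$ and $s\in[0,1]\setminus U_i$, and consider the partial sums
\[
x_l:=v(t)-v(s)+a\sum_{j\le l}\big(y_j(t)-y_j(s)\big)\in\kK_l\,.
\]
By \eqref{lsc}, $|x_l|\le|x_m|+a/6$ for all $l$. Since $y_i(s)=0$, we get
\[
a\le|x_i-x_{i-1}|\le2|x_m|+a/3\,,
\]
that is, $|u(t)-u(s)|\ge a/3$. If $\pi$ is chosen as in \eqref{pi} for $\kK_m$, then
\begin{equation}\label{sep}
\|\pi u(t)-\pi u(s)\|_\infty\ge a/4\,,\qquad t\in G_i\,,\ s\in[0,1]\setminus U_i\,.
\end{equation}

{\em The nonlinearity.} For $\zeta\in\ell_\infty^d$ define
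\[
\beta_i(\zeta):=\Big(1-\frac{10}a\,\mathrm{dist}\big(\zeta,\pi u(G_i)\big)\Big)_+\,,\qquad g(\zeta):=\frac{\sum_i\beta_i(\zeta)R(t_i)}{\max\{1,\sum_i\beta_i(\zeta)\}}\,,
\]
with $\beta_i:=0$ if $G_i$ is empty. If $\beta_i(\zeta)$ and $\beta_j(\zeta)$ are both positive, then $I_j$ meets $U_i$ by \eqref{sep}. Thus at most three of the $\beta_i$ are positive at any point. It follows that $g$ is bounded by $r$ and has the Lipschitz constant $Cr/a$, independently of $d$ and $m$. Taking $s=0$ in \eqref{sep} shows that $g$ vanishes near $0$.

Let $s\in[0,1]\setminus Z$. If $\beta_i(\pi u(s))>0$, then $s\in U_i$ by \eqref{sep}, and so $\|R(t_i)-R(s)\|_0\le\delta/2$. Moreover, either $R(s)=0$, or $s$ belongs to some $G_i$ and then $\sum_i\beta_i(\pi u(s))\ge1$. In both cases $\|g(\pi u(s))-R(s)\|_0\le\delta/2$. We take $D:=\tilde g\circ\pi$, where $\tilde g$ is a mollification of $g$ with a sufficiently small radius.
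\end{proof}

\begin{prop}\label{P3}
Assume that $A$ has $p$-waves and let $\ve>0$. Then there are $N\in\kN(E_1,E_0)$ with $\sup\|\p N\|\le\ve$ and a nonzero solution
\[
v\in L_p((0,1),E_1)\cap W_p^1((0,1),E_0)
\]
to \eqref{NE} with $v(0)=v(1)=0$ and $\|v\|_{L_p((0,1),E_1)}\le\ve$. If $p=\infty$, then $v$ is a classical solution.
\end{prop}

\begin{proof}
We call a function $R$ on $[0,1]$ \emph{$\rho$-small} if $R=R^1+R^2$, where $R^l\in C_c(V_l,E_0)$ for open sets $V_l\subset(0,1)$ and $|V_l|^{1/p}\sup\|R^l\|_0\le\rho$. Let $\eta>0$ and $\eta_k:=2^{-k}\eta$. We construct $v_k\in C_c^\infty((0,1),E_1)$ and $N_k\in\kN_0$ such that
\[
R_k:=\dot v_k+Av_k-N_k(v_k)
\]
is $\eta_k^2$-small. To begin, let $N_0:=0$ and let $v_0\ne0$ be sufficiently small.

Given $v_k$ and $N_k$, we apply Lemma~\ref{L5} first to $v_k$ and $R_k^1$, which gives $z^1$ and $D^1$, and then to $v_k+z^1$ and $R_k^2$, which gives $z^2$ and $D^2$. We use $r_l:=\sup\|R_k^l\|_0$ and $a_l:=r_l/\eta_k$, and we skip a step if $r_l=0$. Set
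\[
v_{k+1}:=v_k+z^1+z^2\,,\qquad N_{k+1}:=N_k+D^1+D^2\,.
\]
Then
\begin{equation}\label{cau}
\|v_{k+1}-v_k\|_{L_p((0,1),E_1)}+\sup\|\p N_{k+1}-\p N_k\|_{\kL(E_1,E_0)}\le C\eta_k\,.
\end{equation}
Let $\delta\in(0,1)$. The maps $N_k$ and $D^1$ are Lipschitz continuous on $E_0$, and $D^1$ is fixed before $z^2$ is chosen. So the tolerances in the two applications of the lemma can be taken so small that $\|R_{k+1}\|_0\le\delta$ outside a $\delta$-negligible set, while $\|R_{k+1}\|_0\le2r_1+2r_2+1$ everywhere. Put
\[
V_2:=\{\|R_{k+1}\|_0>\delta\}\,,\qquad R_{k+1}^2:=\big(1-2\delta/\|R_{k+1}\|_0\big)_+R_{k+1}\,.
\]
The set $V_2$ is $\delta$-negligible, and the remainder $R_{k+1}^1:=R_{k+1}-R_{k+1}^2$ is bounded by $2\delta$ on $V_1:=(0,1)$. Thus $R_{k+1}$ is $\eta_{k+1}^2$-small if $\delta$ is small. We may also require that
\[
\sup\|v_{k+1}-v_k\|_0\le2^{-k-2}\sup\|v_0\|_0\,.
\]

By \eqref{cau}, $N_k$ converges to some $N\in\kN(E_1,E_0)$, with uniform convergence of the derivatives, and $\sup\|\p N\|\le C\eta$. The functions $v_k$ converge in $L_p((0,1),E_1)$ and in $C([0,1],E_0)$ to some $v\ne0$ with $v(0)=v(1)=0$. Moreover,
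\[
\|N_k(v_k)-N(v)\|_0\le C\eta\|v_k-v\|_1+C\eta_k\|v\|_1\,,
\]
and $R_k\to0$ in $L_p((0,1),E_0)$. So $\dot v_k$ converges in this space and $v$ solves \eqref{NE}. For $p=\infty$ all convergences are uniform, and $v$ is classical. The bounds by $\ve$ hold if $\eta$ and $v_0$ are small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Assume (a). A solution as in (b) satisfies
\[
\|v\|_{L_2((0,1),E_1)}\le C\ve\|v\|_{L_2((0,1),E_1)}\,,
\]
so it vanishes if $\ve$ is small. By Fubini's theorem, \eqref{MR} with $p=2$ carries over to $\ell_2(E_0)$. Hence (c) and the last assertion of the theorem follow from Proposition~\ref{P2}.

If (a) fails, then Lemma~\ref{L4} and Proposition~\ref{P3} with $p=2$ show that (b) fails. With $p=\infty$ they give a nonzero classical solution in $\ell_2(E_0)$ with initial value $0$. This contradicts \eqref{stable}, so (c) fails too.
\end{proof}

\section{Examples}\label{Sec:5}

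The following two examples show how the answer depends on the underlying space.

\begin{exmp}[{\bf The heat equation}]\label{E1}
Let $Y\ne\{0\}$ be a Banach space. Let $E_0:=L_q(\R^n,Y)$ if $1\le q<\infty$ and $E_0:=C_0(\R^n,Y)$ if $q=\infty$. Let $E_1$ be the domain of the generator $\Delta$ of the heat semigroup on $E_0$, and consider
\begin{equation}\label{heat}
\p_tv-\Delta v+v=N(v)\,.
\end{equation}

\begin{thm}
Zero is unconditionally stable for \eqref{heat} for every $N\in\kN(E_1,E_0)$ if and only if $1<q<\infty$ and $Y$ is a UMD space. In all other cases, including the scalar spaces $L_1(\R^n)$ and $C_0(\R^n)$, there is $N\in\kN(E_1,E_0)$ with arbitrarily small Lipschitz constant such that \eqref{heat} has a nonzero periodic classical solution with $v(0)=0$.
\end{thm}

\begin{proof}
For $1<q<\infty$, the operator $A:=1-\Delta$ has maximal regularity if and only if $Y$ is a UMD space, see \cite[Section 17.4]{HNVW}. In that case Proposition~\ref{P2} applies. We claim that in all other cases there is no estimate
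\begin{equation}\label{apr}
\|Au\|_{L_q(\R^{1+n},Y)}\le C\|\p_tu+Au\|_{L_q(\R^{1+n},Y)}\,,\qquad u\in C_c^\infty(\R^{1+n},Y)\,.
\end{equation}
For $1<q<\infty$ it would imply \eqref{MR} with $p=q$, because the test functions form a core of $A$. For $q\in\{1,\infty\}$ the argument is classical. The estimate would make $(1+|\xi|^2)/(i\tau+1+|\xi|^2)$ the Fourier transform of a finite measure. By parabolic scaling and weak$^*$ compactness the same would hold for $|\xi|^2/(i\tau+|\xi|^2)$, which has no limit at the origin.

Choose $u$, supported in $(0,T)\times\R^n$, that violates \eqref{apr} with a large constant, and extend it $T$-periodically in time. In place of \eqref{shift} we set
\[
y(t,x):=m^{-1/q}\sum_{k=1}^mu(t+kT/m,\,x-x_k)\,,
\]
where the points $x_k$ are so far apart that the summands have disjoint supports. As $m\to\infty$, the norms $\|Ay(t)\|_0$ and $\|\dot y(t)+Ay(t)\|_0$ converge, uniformly in $t$, to $T^{-1/q}$ times the two norms in \eqref{apr}, taken over one period. So a multiple of $y$ satisfies \eqref{per}, and $A$ has $\infty$-waves. It remains to apply Proposition~\ref{P3} and to extend the solution periodically.
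\end{proof}
\end{exmp}

\begin{exmp}[{\bf The choice of the phase space}]\label{E2}
Every operator satisfying \eqref{a2} in a Hilbert space has maximal regularity \cite{dS64}. The same holds for the realization of such an operator in a real interpolation space $(E_0,E_1)_{\theta,q}$ with $0<\theta<1$ and $1<q<\infty$, whatever $E_0$ is \cite{DPG75}. By Theorem~\ref{T3}, the principle of linearized stability holds in these spaces for all classical solutions and for nonlinearities that are merely of class $C^1$.

On the other hand, let $E_0$ have an unconditional basis. If $E_0$ is not isomorphic to a Hilbert space, then it carries an operator that satisfies \eqref{a2} and does not have maximal regularity \cite{KL00}. Consequently, the uniqueness property (b) of Theorem~\ref{T3} holds for all such operators on $E_0$ if and only if $E_0$ is isomorphic to a Hilbert space. In particular, it fails for some operator on $L_q(0,1)$ whenever $1<q<\infty$ and $q\ne2$.
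\end{exmp}

\end{document}
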